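\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]

\newcommand{\p}{\partial}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sh}{\Sigma_{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Penrose rigidity with corners by a first variation]{Rigidity of the Riemannian Penrose inequality with corners by a first variation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Lu and Miao that a metric with a corner which attains equality in the Riemannian Penrose inequality is smooth and is a Schwarzschild metric. One first variation formula yields both a static potential and the equality of the second fundamental forms at the corner. Apart from standard facts on linear elliptic equations and area minimizers, the proof uses only the Penrose inequality for smooth metrics, without its equality case.
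\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simpler proof of the following theorem of Lu and Miao \cite[Theorem 1.1]{LM}. Throughout, $3\le n\le 7$, and $\omega_{n-1}$ is the area of the unit sphere in $\mathbb R^n$. The spatial Schwarzschild manifold of mass $m>0$ is
\[
(\mathbb M_m,g_m)=\Big(\big\{x\in\mathbb R^n: |x|^{n-2}\ge \tfrac m2\big\},\ \big(1+\tfrac m2|x|^{2-n}\big)^{\frac4{n-2}}\delta_{ij}\Big).
\]

\begin{theo}\label{thm-main}
Let $(\Omega^n,g_\Omega)$ be compact and let $(N^n,g_N)$ be asymptotically flat with mass $m$, both with nonnegative scalar curvature. Assume that
\begin{enumerate}
\item[(i)] $\p\Omega=\Sh\sqcup\Sigma$, where $\Sh$ is minimal and strictly outer-minimizing in $\Omega$;
\item[(ii)] $\p N$ is outer-minimizing in $N$;
\item[(iii)] $\Sigma$ is identified with $\p N$ by an isometry under which $H_\Omega\ge H_N$, the mean curvatures being taken with respect to the normals pointing out of $\Omega$ and into $N$.
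\end{enumerate}
If
\begin{equation}\label{eq-equality}
m=\frac12\Big(\frac{|\Sh|}{\omega_{n-1}}\Big)^{\frac{n-2}{n-1}},
\end{equation}
then the second fundamental forms of $\Sigma$ and $\p N$ coincide. Moreover, $\Sigma$ embeds isometrically in $(\mathbb M_m,g_m)$, its image and $\p\mathbb M_m$ bound a compact domain isometric to $(\Omega,g_\Omega)$, and the exterior of this domain is isometric to $(N,g_N)$.
\end{theo}

A hypersurface is (strictly) outer-minimizing if its area is (strictly) least among the hypersurfaces enclosing it. The manifolds $\Omega$ and $N$ are connected, but $\Sh$ and $\Sigma$ need not be. Asymptotic flatness is understood as in \cite{MM}: there is one end, on which $g_{ij}-\delta_{ij}=O_2(|x|^{-\mu})$ for some $\mu>\frac{n-2}2$, and the scalar curvature is $O(|x|^{-q})$ for some $q>n$. We take $\Sh\neq\emptyset$; the other case is covered by Remark \ref{rem-pmt}.

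\begin{rema}\label{rem-glue}
Glue $\Omega$ to $N$ along $\Sigma$, using the Gaussian collars of the two sides to define the smooth structure. We obtain a manifold $M$ with $\p M=\Sh$ and a Lipschitz metric $g$. Near $\Sigma=\{t=0\}$ we have $g=dt^2+g_t$, with $t>0$ in $N$. We write $A_\pm=\frac12\p_tg_t|_{t=0^\pm}$ and $H_\pm=\tr A_\pm$, so that (iii) reads $H_-\ge H_+$. As in \cite{LM}, we prove that $g$ is smooth on $M$ and that $(M,g)$ is isometric to $(\mathbb M_m,g_m)$.
\end{rema}

Here is the idea. By \eqref{eq-equality}, $g$ minimizes the difference between the two sides of the Penrose inequality. We perturb $g$ in a direction $h$ without changing $H_--H_+$, and restore nonnegative scalar curvature by a conformal factor with Neumann boundary condition. The vanishing of the first variation says that
\begin{equation}\label{eq-key}
\int_{M\setminus\Sigma}\la\nabla^2V-V\Ric,h\ra=\int_\Sigma V\la A_--A_+,h\ra ,
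\end{equation}
where $V$ is a harmonic function which is positive in the interior of $M$. Hence $\nabla^2V=V\Ric$ and $A_-=A_+$, and these two equations make $g$ smooth. This removes the corner, and is done in Section \ref{sec-var}.

One could stop there and quote the equality case of the smooth Penrose inequality. For manifolds that are not spin, however, that statement relies on a rigidity theorem for nonsmooth metrics \cite{MS}. In Section \ref{sec-pf} we therefore identify the static metric directly, by a divergence identity.

We now compare this with earlier work. The smooth Penrose inequality is due to Huisken and Ilmanen \cite{HI} and Bray \cite{B} for $n=3$, and to Bray and Lee \cite{BL} for $n\le7$; see \cite{BZ} for higher dimensions. The inequality with corners is in \cite{MM}, and \cite{AKM} gives another proof for $n=3$. The proof of Theorem \ref{thm-main} in \cite{LM}, which extends a three-dimensional case in \cite{LM18}, starts Bray's conformal flow from the Lipschitz metric $g$ to obtain equality in the mass--capacity inequality. It then doubles and compactifies $M$, removes a point singularity, and sharpens the Ricci flow argument of McFeron and Sz\'ekelyhidi \cite{MS}. Zhang \cite{Z} follows this route for smaller singular sets. None of these steps is needed here.

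Closest to our approach is the work of Shi, Wang and Yu \cite{SWY}. For $n=3$ and a strictly stable horizon, they used deformations and inverse mean curvature flow to show that $H_-=H_+$ and that $\Omega$ is static. Deducing rigidity from an inequality by a perturbation and a conformal correction goes back to Schoen and Yau \cite{SY}. For the staticity of mass minimizers see \cite{C,AJ}, and for a perturbation argument that detects the second fundamental form of a boundary see \cite{EK}. We also use the smoothing of corners of Miao \cite{M}. The two computations in Section \ref{sec-pf} are known. The first is due to Galloway \cite{G} and was used for the same purpose in \cite{HMM}. The second is a version of Robinson's identity \cite{R}, developed in higher dimensions in \cite{AM,CCLS}. What we add is the variation across the corner leading to \eqref{eq-key}, and the observation that it supplies the boundary data which force equality in Robinson's argument, even if $\Sh$ is not known to be connected.

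\section{First variation across the corner}\label{sec-var}

Let $(M,g)$ be as in Remark \ref{rem-glue}, under the hypotheses of Theorem \ref{thm-main}. The one deep result we use is the following.

\begin{theo}[\cite{B,BL}]\label{thm-rpi}
Suppose a smooth asymptotically flat manifold of dimension $3\le n\le7$ has nonnegative scalar curvature, and its boundary $S$ is minimal and outer-minimizing. Then its mass is at least $\frac12(|S|/\omega_{n-1})^{\frac{n-2}{n-1}}$.
\end{theo}

Attach an open collar $E_0$ to $M$ behind $\Sh$. An \emph{enclosure} is a smooth closed hypersurface $S=\p E\subset M$, where $E\supset E_0$ is bounded and open. It may touch $\Sh$. For a metric $\gamma$, let $\mathcal A(\gamma)$ be the infimum of the areas of enclosures. We recall a standard fact.

\begin{itemize}
\item[($*$)] Let $\p D$ be an enclosure disjoint from $\Sh$. Suppose the metric is smooth on $\overline D$, $\Sh$ is minimal, and $\p D$ has mean curvature $H\ge0$. Then the perimeter attains its minimum among sets $E_0\subset E\subset D$, and every minimizer is bounded by a minimal enclosure.
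\end{itemize}

Indeed, as $n\le 7$, the boundary of a minimizer is $C^{1,1}$ and is minimal away from the obstacles \cite[Theorem 1.3]{HI}. Almost everywhere on the contact set it has the mean curvature of the obstacle, and on $\p D$ inward variations give $H\le0$. So it has $H=0$ almost everywhere, and is smooth.

Now let $\gamma$ be a smooth asymptotically flat metric on $M$, with $R_\gamma\ge0$ and $\Sh$ minimal. Apply ($*$) with $\p D$ a large coordinate sphere. The spheres beyond it are mean convex, so intersecting with $D$ does not increase perimeter. The minimizer therefore has area $\mathcal A(\gamma)$ and is outer-minimizing. Theorem \ref{thm-rpi}, applied to its exterior, gives
\begin{equation}\label{eq-rpi}
\m(\gamma)\ge\frac12\Big(\frac{\mathcal A(\gamma)}{\omega_{n-1}}\Big)^{\frac{n-2}{n-1}} .
\end{equation}

Our first lemma says that, to first order, the motion of the least area enclosure can be ignored.

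\begin{lemm}\label{lem-area}
Let $\psi$ be a bounded continuous function on $M$. As $s\to0^+$,
\[
\inf_S\int_S(1+s\psi)\,d\sigma_g\ \ge\ |\Sh|+s\int_{\Sh}\psi\,d\sigma_g-o(s),
\]
where the infimum is over all enclosures.
\end{lemm}

\begin{proof}
Let $D=E_0\cup(\Omega\setminus\Sigma)$. By (ii) and (iii), $H_-\ge H_+\ge0$. So ($*$) and (i) show that $E_0$ is the only perimeter minimizer between $E_0$ and $D$. For any enclosure $S=\p E$, (ii) and approximation by smooth sets give $\Per(E\cup D)\ge\Per(D)$. Since $\Per(E\cap D)+\Per(E\cup D)\le\Per(E)+\Per(D)$, we get
\begin{equation}\label{eq-cut}
|S|\ge\Per(E\cap D)\ge|\Sh| .
\end{equation}

Let $s_j\to0^+$, and let $S_j=\p E_j$ attain the infimum for $s=s_j$ up to an error $s_j^2$. Comparison with $\Sh$ gives $|S_j|\to|\Sh|$. By \eqref{eq-cut}, $E_j\cap D$ is a minimizing sequence, so it converges to $E_0$ in $L^1$ by compactness and uniqueness. Lower semicontinuity of the perimeter in $D$, with the weight $\psi+\sup|\psi|\ge0$, now gives $\liminf\int_{S_j}\psi\ge\int_{\Sh}\psi$. As $|S_j|\ge|\Sh|$, the lemma follows.
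\end{proof}

The second lemma is a form of Miao's smoothing \cite[Section 3]{M}.

\begin{lemm}\label{lem-smooth}
Let $\gamma$ be a continuous metric on $M$ which is smooth on $\Omega$ and on $N$, has the form $dt^2+\gamma_t$ near $\Sigma$, and satisfies $H_-\ge H_+$. There are smooth metrics $\gamma^\delta$, equal to $\gamma$ outside any prescribed neighborhood of $\Sigma$, such that $\gamma^\delta\to\gamma$ uniformly and $(R_\gamma-R_{\gamma^\delta})^+\to0$ in $L^n$ as $\delta\to0$.
\end{lemm}

\begin{proof}
Put $\gamma^\delta_t=\gamma_t+\chi(t)(\phi_\delta*\gamma_t-\gamma_t)$, where $\phi_\delta\ge0$ is a standard mollifier in $t$ and $\chi$ is a fixed cutoff equal to $1$ near $0$. Then $\gamma^\delta\to\gamma$ uniformly, and smoothly away from $\Sigma$. Near $\Sigma$, all derivatives of $\gamma^\delta$ of order at most two stay bounded, except for $\p_t^2\gamma^\delta_t=-2\phi_\delta(t)(A_--A_+)+O(1)$. Since $\gamma_t^\delta=\gamma_0+O(\delta)$ on the support of $\phi_\delta$,
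\[
R_{\gamma^\delta}=-\tr_{\gamma_t^\delta}\p_t^2\gamma_t^\delta+O(1)=2\phi_\delta(t)(H_--H_+)+O(1)\ge-C .
\]
Now apply dominated convergence.
\end{proof}

Next we define the potential. Let $\nu$ be the unit normal of $\Sh$ pointing into $M$, and let $V$ solve
\begin{equation}\label{eq-V}
\Delta_gV=0,\qquad \p_\nu V=\kappa:=\frac{(n-2)\,\omega_{n-1}\,m}{|\Sh|}\ \text{ on }\Sh,\qquad V\to1\ \text{ at }\infty .
\end{equation}
It exists by the Sobolev and trace inequalities and the Lax--Milgram theorem, and it is smooth away from $\Sigma$. As $g$ is Lipschitz, $V\in W^{2,p}_{loc}$ for all $p<\infty$, so $V\in C^1(M)$. Since $\kappa>0$, the maximum principle gives $V<1$. Recall that a harmonic function on the end which tends to $1$ has the form $1+c|x|^{2-n}+o_2(|x|^{2-n})$, and that its flux is $-(n-2)\omega_{n-1}c$ (see \cite{Ba}). Hence
\begin{equation}\label{eq-Vexp}
V=1-m|x|^{2-n}+o_2(|x|^{2-n}).
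\end{equation}

We need the following continuous dependence for the Neumann problem. Fix a compact neighborhood $K\subset M\setminus\Sh$ of $\Sigma$. Let $\gamma$ be a continuous metric with $\frac12g\le\gamma\le2g$ and $\gamma=g$ outside $K$. For $f\in L^n$ supported in $K$, let $w=G_\gamma f$ be the unique weak solution of
\[
\Delta_\gamma w=f,\qquad \p_\nu w=0\ \text{ on }\Sh,\qquad w\to0\ \text{ at }\infty .
\]
The energy and De Giorgi--Moser estimates \cite[Chapter 8]{GT} give $\|\nabla w\|_{L^2}+\|w\|_{C^{0,\alpha}}\le C\|f\|_{L^n}$, with $C$ and $\alpha$ independent of $\gamma$. The maximum principle on the end then gives $|w|\le C\|f\|_{L^n}(1-V)$. By the Arzel\`a--Ascoli theorem and uniqueness,
\begin{equation}\label{eq-G}
G_{\gamma_j}f_j\to G_gf\ \text{ uniformly, if $\gamma_j\to g$ uniformly and $f_j\to f$ in $L^n$.}
\end{equation}

Call a symmetric $2$-tensor $h$ \emph{admissible} if it is continuous, smooth on $\Omega$ and on $N$, compactly supported in $M\setminus\Sh$, and satisfies
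\[
h(\p_t,\cdot)=0\quad\text{and}\quad\p_t(\tr_g h)=0\qquad\text{near }\Sigma .
\]
Away from $\Sigma$, the linearization of the scalar curvature at $g$ is
\[
R'(h)=-\Delta\tr h+\dv\dv h-\la\Ric,h\ra .
\]

\begin{prop}\label{prop-var}
We have $V>0$ on $M\setminus\Sh$, and $\int_{M\setminus\Sigma}V\,R'(h)=0$ for every admissible $h$.
\end{prop}

\begin{proof}
Put $a=\frac{4(n-1)}{n-2}$. Let $h$ be admissible, and let $f$ be a continuous function with compact support in $M\setminus\Sh$. We claim that
\begin{equation}\label{eq-claim}
af\le R'(h)\ \text{ on }M\setminus\Sigma\qquad\Longrightarrow\qquad\int_MVf\le0 .
\end{equation}
This implies the proposition. Taking $h=0$ and $f\le0$ gives $V\ge0$, so $V>0$ in the interior by the strong maximum principle. Letting $af$ approximate $R'(h)$ from below in $L^1$ gives $\int V R'(h)\le0$, and we may replace $h$ by $-h$.

To prove \eqref{eq-claim}, choose $K$ as above so that its interior contains the supports of $h$ and $f$. For small $s>0$ let $g^s=g(e^{sh}\,\cdot\,,\cdot)$, where $h$ is viewed as an endomorphism. Near $\Sigma$ this metric is still in Gaussian form, and the area element of each slice $\{t=\mathrm{const}\}$ is multiplied by $e^{s\tr h/2}$, which does not depend on $t$. So $g^s$ has the same $H_\pm$ as $g$. Moreover, on $K\setminus\Sigma$,
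\[
R_{g^s}=R_g+sR'(h)+O(s^2)\ge saf-O(s^2).
\]
Apply Lemma \ref{lem-smooth} to $g^s$, with $\delta$ small depending on $s$. This gives smooth metrics $\gamma_s$, with $\gamma_s-g$ supported in the interior of $K$, such that
\[
|\gamma_s-g|=O(s),\qquad\|(saf-R_{\gamma_s})^+\|_{L^n}=O(s^2).
\]
The function $\min\{sf,R_{\gamma_s}/a\}$ is continuous and supported in the interior of $K$. Approximating it uniformly from below, we obtain smooth functions $f_s$ supported in $K$ with
\[
af_s\le R_{\gamma_s},\qquad f_s/s\to f\ \text{ in }L^n .
\]

For small $s$, the equation $u_s=1+G_{\gamma_s}(f_su_s)$ has a solution $u_s=1+O(s)$, by the contraction principle in $L^\infty$. It is smooth, and \eqref{eq-G} gives
\[
u_s=1+sw+o(s)\ \text{ uniformly},\qquad w=G_gf .
\]
The metric $\hat g_s=u_s^{4/(n-2)}\gamma_s$ is smooth and asymptotically flat. Its scalar curvature is $u_s^{-4/(n-2)}(R_{\gamma_s}-af_s)\ge0$, and $\Sh$ is minimal because $\p_\nu u_s=0$. So \eqref{eq-rpi} applies to $\hat g_s$, and we expand its two sides.

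The flux of $u_s$ at infinity is $\int f_su_s\,dv_{\gamma_s}=s\int f+o(s)$. Therefore
\[
\m(\hat g_s)=m-\frac{2s}{(n-2)\omega_{n-1}}\int_Mf+o(s).
\]
Let $\zeta:M\to[0,1]$ be continuous, with $\zeta=1$ on $K$ and $\zeta=0$ on $\Sh$, and put $\psi=\frac a2w-C\zeta$ with $C$ large. On every hypersurface, $d\sigma_{\hat g_s}\ge(1-o(s))(1+s\psi)\,d\sigma_g$, with a uniform error. Lemma \ref{lem-area} gives
\[
\mathcal A(\hat g_s)\ge|\Sh|+\frac{as}2\int_{\Sh}w-o(s).
\]
By \eqref{eq-equality}, the right side of \eqref{eq-rpi} is then at least $m+\frac{2ms}{|\Sh|}\int_{\Sh}w-o(s)$. Comparing the terms of order $s$, we find
\[
\int_Mf+\kappa\int_{\Sh}w\le0 .
\]
Green's identity for $V-1$ and $w$ reads $\int_M(V-1)f=\kappa\int_{\Sh}w$. This proves \eqref{eq-claim}.
\end{proof}

\begin{prop}\label{prop-static}
We have $A_-=A_+$. Both $g$ and $V$ are smooth on $M$, and
\begin{equation}\label{eq-static}
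\nabla^2V=V\Ric,\qquad\Delta V=0 .
\end{equation}
\end{prop}

\begin{proof}
Let $h$ be admissible. As $\Delta V=0$, on each side of $\Sigma$ we have
\begin{gather*}
VR'(h)=\la\nabla^2V-V\Ric,h\ra+\dv X,\\
X=V\dv h-h(\nabla V)-V\nabla\tr h+(\tr h)\nabla V .
\end{gather*}
Since $h(\p_t,\cdot)=0$ near $\Sigma$, we have $(\dv h)(\p_t)=-\la\nabla\p_t,h\ra$ there. So the two boundary values of $\la X,\p_t\ra$ on $\Sigma$ are $-V\la A_\pm,h\ra+(\tr h)\p_tV$. The last term is the same on both sides, because $V$ is $C^1$. Proposition \ref{prop-var} and the divergence theorem now give \eqref{eq-key}.

Taking $h$ supported away from $\Sigma$ proves \eqref{eq-static} on $M\setminus\Sigma$. Next, extend $A_--A_+$ to both sides by parallel transport along $\p_t$, and multiply by a cutoff in $t$. This tensor is admissible, so $\int_\Sigma V|A_--A_+|^2=0$. As $V>0$ on $\Sigma$, we get $A_-=A_+$.

It remains to prove smoothness. On each side, $V$ solves the linear ordinary differential equation $\p_t^2V=\Ric(\p_t,\p_t)V$, whose coefficient is smooth up to $\Sigma$. So $V$ is smooth up to $\Sigma$ from each side. Writing a prime for $\p_t$, we obtain from \eqref{eq-static}
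\begin{align*}
g_t''&=2\Ric_{g_t}+g_t'g_t^{-1}g_t'-\tfrac12(\tr_{g_t}g_t')\,g_t'-V^{-1}\big(2\nabla^2_{g_t}V+V'g_t'\big),\\
V''&=-\Delta_{g_t}V-\tfrac12(\tr_{g_t}g_t')\,V' .
\end{align*}
The one-sided values of $g_t,g_t',V,V'$ agree at $t=0$. Differentiating these equations in $t$, we see by induction that all one-sided derivatives agree.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-pf}

By Proposition \ref{prop-static}, the second fundamental forms agree and $g$ is smooth. The remaining assertions of Theorem \ref{thm-main} follow by restricting the isometry below to $\Sigma$, $\Omega$ and $N$.

\begin{prop}\label{prop-schw}
$(M,g)$ is isometric to $(\mathbb M_m,g_m)$.
\end{prop}

\begin{proof}
\emph{Step 1: $V=0$ on $\Sh$.} On any hypersurface $S$ with unit normal $\nu$, \eqref{eq-static} gives
\[
\Delta_SV+\Ric(\nu,\nu)V=-H\,\p_\nu V .
\]
Since $V\ge0$ and $\Sh$ is minimal, the strong maximum principle shows that on each component of $\Sh$ either $V\equiv0$ or $V>0$. In the second case, move that component into $\Omega$ with normal speed $V$, that is, through its parallel hypersurfaces for the metric $V^{-2}g$. Along this motion,
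\[
\p_\tau H=-\Delta_SV-\big(\Ric(\nu,\nu)+|A|^2\big)V\le H\,\p_\nu V .
\]
Hence $H\le0$ and the area does not increase. This contradicts (i).

\smallskip
\emph{Step 2: a divergence identity.} Put $b=\frac2{n-2}$, $\rho=1-V^2>0$ and $W=|\nabla V|^2$, and define
\begin{gather*}
T=\Ric+\frac b\rho\big(n\,dV\otimes dV-Wg\big),\qquad P=\rho^{-(n-1)b}\,W,\\
Z=\rho^{-b}\,T(\nabla V)=\rho^{-b}\Big(\Ric(\nabla V)+(n-1)b\,\frac W\rho\,\nabla V\Big).
\end{gather*}
By \eqref{eq-static}, $R_g=0$, $\nabla W=2V\Ric(\nabla V)$ and $\dv(\Ric(\nabla V))=V|\Ric|^2$. Using $(n-1)b=b+2$, we compute $\nabla P=2V\rho^{-2}Z$ and
\begin{align*}
\dv Z&=V\rho^{-b}\Big(|\Ric|^2+\frac{2nb}\rho\Ric(\nabla V,\nabla V)+n(n-1)b^2\,\frac{W^2}{\rho^2}\Big)\\
&=V\rho^{-b}|T|^2 .
\end{align*}
Let $r_0=(2m)^{1/(n-2)}$. By \eqref{eq-equality}, $|\Sh|=\omega_{n-1}r_0^{n-1}$, so $\kappa=(n-2)m\,r_0^{1-n}$. By Step 1 and \eqref{eq-V}, $P=\kappa^2$ on $\Sh$. At infinity, \eqref{eq-Vexp} and $\Ric=o(|x|^{-2})$ give
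\[
P\to(n-2)^2m^2r_0^{2-2n}=\kappa^2,\qquad|Z|=o(|x|^{1-n}).
\]
Thus, for each regular value $\tau\in(0,1)$ of $V$,
\[
-\int_{\{V=\tau\}}\Big\la Z,\frac{\nabla V}{|\nabla V|}\Big\ra=\int_{\{V>\tau\}}V\rho^{-b}|T|^2=:I(\tau)\ge0 .
\]
For $c$ close to $1$, the divergence theorem and the coarea formula give
\[
\int_{\{V=c\}}(P-\kappa^2)|\nabla V|=\int_{\{V<c\}}\la\nabla P,\nabla V\ra=-\int_0^c\frac{2\tau\,I(\tau)}{(1-\tau^2)^2}\,d\tau .
\]
The left side tends to $0$ as $c\to1$, because $P\to\kappa^2$ and $\int_{\{V=c\}}|\nabla V|=\kappa|\Sh|$. So $I=0$ almost everywhere. Therefore $T\equiv0$ and $P\equiv\kappa^2$.

\smallskip
\emph{Step 3: the metric.} Define $r=r_0\,\rho^{-1/(n-2)}$. Then $V^2=1-2mr^{2-n}$, and $P=\kappa^2$ says that $|\nabla V|=(n-2)m\,r^{1-n}>0$. The flow of $\nabla V/W$ identifies $M$ with $[0,1)\times\Sh$, so $\Sh$ is connected and $g=W^{-1}dV^2+\beta_V$ for a family of metrics $\beta_V$ on $\Sh$. On the level sets of $V$, the equation $T=0$ gives $\nabla^2V=bV\rho^{-1}W\beta_V$. Hence $\p_V\beta_V=2bV\rho^{-1}\beta_V$, that is, $\beta_V=\rho^{-b}\beta_0$. With $\beta=r_0^{-2}\beta_0$ we obtain
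\[
g=\frac{dr^2}{1-2mr^{2-n}}+r^2\beta,\qquad r\ge r_0 .
\]
A plane tangent to a level set, with sectional curvature $k$ for $\beta$, has sectional curvature $(k-V^2)/r^2$ for $g$. This is $o(r^{-2})$ by asymptotic flatness, since $r/|x|\to1$. So $k=1$. Thus $(\Sh,\beta)$ is a spherical space form of volume $\omega_{n-1}$, hence the unit sphere, and $g=g_m$.
\end{proof}

We close with two other cases of the same argument.

\begin{rema}\label{rem-pmt}
Suppose $\Sh=\emptyset$ and $m=0$. Take $V\equiv1$, and use any positive harmonic function on the end that tends to $0$ in place of the barrier $1-V$. The positive mass inequality $\m(\hat g_s)\ge0$ then gives \eqref{eq-claim} directly. The proof of Proposition \ref{prop-static} shows that $A_-=A_+$ and that $g$ is smooth and Ricci flat. By volume comparison, $(M,g)$ is Euclidean space. This recovers the rigidity of the positive mass theorem with corners \cite[Theorem 1.4]{LM}.
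\end{rema}

\begin{rema}
The fact that $\Sigma$ encloses $\Sh$ was used only in Lemma \ref{lem-area}. Suppose instead that the corner is any closed two-sided hypersurface in the interior of $M$, as in \cite[Theorem 3.1]{LM}, and that $\Sh$ is strictly outer-minimizing in $M$ among boundaries of bounded sets of finite perimeter. Then the lemma is proved in the same way, with $\p D$ a large coordinate sphere, and the rest of the proof is unchanged.
\end{rema}

\end{document}
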